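# Exact finite-size scaling at the infinite-order phase transition of the *F*-model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logarithmic derivative of the order parameter has been proposed as a probe of infinite-order phase transitions and tested in simulations of the *F*-model. We prove its finite-size scaling for the *F*-model on a strip of width $L$, using an order parameter that converges to Baxter's staggered polarization. The peak lies at a distance $\pi^4/(32\ln^2L)$ from the critical point, its height grows as $\ln^3L$, and its width shrinks as $\ln^{-2}L$. The amplitudes and the collapse curves on both sides of the peak are found in closed form. The ordinary derivative, in contrast, converges uniformly to its bounded limit. No scaling hypothesis is used.

## I. Introduction

Critical points are usually located by following the peak of an observable as the system size $L$ grows. At an infinite-order phase transition (IOPT) of Kosterlitz–Thouless type this finite-size scaling (FSS) is very slow, because the correlation length has an essential singularity [1]. Renormalization-group arguments predict shifts of order $\ln^{-2}L$, with further logarithmic corrections [2–4].

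Keesman, Lamers, Duine and Barkema [5] proposed following the logarithmic derivative of the order parameter, which diverges at the transition of the infinite system. They tested it on the *F*-model with periodic boundaries, and domain walls were treated later [6]. In Ref. [5] the peak position was fitted with free amplitudes. The inverse height was extrapolated linearly in $\ln^{-2}L$, which gave a negative limit, and no scaling form was available for the width. Growth of the logarithmic derivative as $\ln^2L$ is currently used as a signature of such transitions [7]. We know of no proof of any of these laws.

Here we determine the position, height and width rigorously. We work on a strip instead of the torus of Ref. [5], and measure the order at its edge. The thermodynamic limit of the observable is unchanged. Indeed, the edge polarization tends to the square of Baxter's staggered polarization [8,9], as was found by Jimbo *et al.* [10] and recovered by the Bethe ansatz in Ref. [11]. Those results concern infinite size at fixed temperature. What is new here is control of the finite system, including its temperature derivative, uniformly through the transition. We find that the $\ln^2L$ law holds at the critical point, but that the peak is higher by a factor of order $\ln L$.

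Section II introduces the observables and states the result. Section III sets up the Bethe ansatz, and Section IV contains the asymptotic analysis. The observables are compared in Section V, and Section VI concludes.

## II. The *F*-model and observables

Each edge of the square lattice carries an arrow, with two arrows entering each vertex. The two vertices without net polarization have weight $e^\beta$, and the other four have weight $1$. The IOPT occurs at $\beta_c=\ln2$ [12]. We put
$$\Delta=1-\tfrac12e^{2\beta}=-\cosh\lambda,\qquad t=\lambda^2,\qquad \beta-\beta_c=\ln\cosh\tfrac\lambda2=\tfrac t8+O(t^2),$$
and write $\lambda=i\mu$ when $t<0$. The spontaneous staggered polarization $P_0$ vanishes for $t\le0$. For $t>0$ it is given by [8,9]
$$P_0^{1/2}=\sum_{k\in\mathbb Z}(-1)^ke^{-2\lambda k^2}=\sqrt{\frac{2\pi}\lambda}\sum_{k\ge1}e^{-(k-1/2)^2\pi^2/2\lambda}.\tag{1}$$

Take an infinitely long strip with $L=2M+1$ vertical lines. Join the horizontal lines in consecutive pairs by U-turns at both edges, with the arrow following the line around each turn. The number of downward arrows between double rows is conserved, and we fix it to be $M$. Let $m_L$ be the mean of the leftmost vertical arrow ($+1$ for up) between two double rows.

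The double-row transfer matrix is Sklyanin's [13], with scalar reflection matrices. It commutes with
$$H=-\sum_{j=1}^{L-1}\left(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}+\Delta\sigma^z_j\sigma^z_{j+1}\right)-\kappa\sigma_1^z\tag{2}$$
at $\kappa=0$. In our sector it is nonnegative and primitive, and $H$ has a unique, positive ground state. This state is therefore both the left and the right Perron vector. Hence $m_L=\langle\sigma_1^z\rangle=-\partial_\kappa E|_{\kappa=0}$, where $E$ is the ground-state energy.

Our order parameter and its logarithmic derivative are
$$P_L=\sqrt{m_L},\qquad D_L=\beta^2\,\partial_\beta\ln P_L .$$
We study them on $I=[\frac12\ln2,\beta_1]$, from the free-fermion point $\mu=\pi/2$ to any fixed $\beta_1>\beta_c$. Let $h_{\max}$ be the maximum of $D_L$ on $I$, and $\beta_{\max}$ any point where it is attained. Following Ref. [5], the width $w$ is defined by $D_L(\beta_{\max}+w)=0.95\,h_{\max}$, where we take the largest solution. Set
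$$\ell=\ln L,\qquad A_\beta=\frac{\pi^4}{32},\qquad A_h=\frac{8\beta_c^2}{\pi^4},\qquad x=\frac{(\beta-\beta_c)\,\ell^2}{A_\beta}.$$

**Theorem.** Let $L\to\infty$ through odd values. Then $P_L\to P_0$ on $I$, and the following hold.

(a) The peak of $D_L$ satisfies
$$\beta_{\max}=\beta_c+\frac{A_\beta}{\ell^2}+o\Big(\frac{\ln\ell}{\ell^3}\Big),\qquad h_{\max}\sim A_h\ell^3,\qquad w\sim\big(0.95^{-2/3}-1\big)\frac{A_\beta}{\ell^2}.$$

(b) At fixed $x$,
$$D_L\sim\begin{cases}A_h\ell^3\,x^{-3/2},&x>1,\\[4pt] A_h\ell^2\,\dfrac1x\Big(\dfrac{\pi\sqrt x}{\sin\pi\sqrt x}-1\Big),&x<1,\end{cases}$$
where the second expression is continued analytically to $x\le0$.

(c) The ordinary derivative satisfies $\sup_I|\partial_\beta P_L-\partial_\beta P_0|=O(\ell^4L^{-1/2})$.

Below, $L$ is large. Constants are independent of $L$ and of $\beta\in I$ unless stated otherwise.

## III. Bethe ansatz

### A. Equations and kernels

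For $t>0$ the rapidity $u$ lies on a circle of length $\tau=\pi/\lambda$. For $t\le0$ it lies on the real line, and we set $\tau=\infty$. Integrals and convolutions run over $(-\tau/2,\tau/2)$, and $\|u\|$ is the distance to the origin on the circle or line. Define the continuous odd functions
$$\theta_n(u)=\frac1\pi\arctan\frac{\tan\lambda u}{\tanh(n\lambda/2)},\qquad b(u)=\theta_2(u)-\frac1\pi\arctan\big(\tanh\tfrac\lambda2\,\tan\lambda u\big),$$
$$g(u)=\frac{\tan\lambda(u+i/2)+\tan\lambda(u-i/2)}{\lambda},$$
and let $a_n=\theta_n'$. All are analytic in $t$, also at $t=0$.

At $\kappa=0$ the Bethe equations of the open chain [14] can be written as $Z(u_j)=j$, where $u_{-j}=-u_j$, $u_0=0$ and
$$Z(u)=(2L+1)\theta_1(u)+b(u)-\sum_{j=-M}^M\theta_2(u-u_j).\tag{3}$$
With $c_\lambda=2\pi\sinh\lambda/\lambda$, the energy is
$$E=(L-1)\cosh\lambda-\kappa-2c_\lambda\sum_{j=1}^Ma_1(u_j).\tag{4}$$
The field enters $Z$ through the boundary phase $-\pi^{-1}\arg[1+(\cosh\lambda+\kappa)e^{2\pi i\theta_1}]$. To first order it adds $-\kappa g/c_\lambda$ to Eq. (3).

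Let $\rho$ be $\rho_0(u)=1/(2\cosh\pi u)$, periodized if $t>0$. It solves $\rho+a_2*\rho=a_1$. Put
$$\varrho=(2L+1)\rho,\qquad Y(u)=\int_0^u\varrho,\qquad y(u)=\int_u^{\tau/2}\varrho .$$
We compare the step function $n(u)=\frac12\sum_j\operatorname{sgn}(u-u_j)$ with $Z$ and $Y$ through $s=n-Z$ and $q=n-Y$. Equation (3) then has two useful forms,
$$Z=Y+b-\int\theta_2(u-u')\,dq(u'),\qquad Z=Y+\int_0^uB-R*s .\tag{5}$$
The second follows by inverting $1+a_2*$, as in Refs. [15,16], and its kernels are as follows.

For $t\ge0$, $R=\rho*a_1$ is the periodization of the function $R_0$ with Fourier transform $1/(1+e^{|k|})$. Furthermore $B(u)=R(u)+(R-\rho)(u-\tau/2)$, where the last term is absent at $t=0$. The shifted $R$ accounts for the unit jump of $s$ at $\tau/2$, where $Z=M+1$. For $t<0$ and $p=\pi/\mu\ge2$,
$$\hat R=\hat\rho\,\frac{\sinh[(p-2)k/2]}{\sinh[(p-1)k/2]},\qquad \hat B=\hat\rho\,\frac{\cosh[(p-3)k/4]}{\cosh[(p-1)k/4]},\qquad\hat\rho=\frac1{2\cosh(k/2)}.$$

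We shall use four groups of properties.

1. We have $\hat a_2\ge0$ and $|a_2^{(k)}|\le C_k(1+\|u\|)^{-2-k}$.
2. We have $\rho\asymp e^{-\pi\|u\|}$, $|\rho'|\le\pi\rho$ and $|\rho^{(k)}|\le C_k\rho$. Also $\varrho\ge2y$ on $[0,\tau/2]$, because $\rho_0(u)\ge2\int_u^\infty\rho_0$ for $u\geq0$.
3. The kernel $R$ is a convolution of nonnegative functions that decrease with $\|u\|$, so it has the same shape. Moreover $R\le a_2$, $\int R\le\frac12$ and $\int|R'|\le2R_0(0)=2\ln2/\pi$.
4. We have $\int B=\frac12$. For $t\le0$, $0\le B\le b'\le C/(1+u^2)$. For $t>0$, $R$ is an average of translates of $\rho$. This gives $B\ge-\frac12$ and $-\frac14\le\int_u^{\tau/2}B\le\int_u^{\tau/2}R$ for $u\ge0$.

### B. Location of the roots

We identify the ground state by continuation in $\Delta$, a method due to Yang and Yang [17] and developed in Ref. [18].

**Lemma 1.** Throughout $I$, and for small $\kappa$, the ground-state energy is given by real roots depending analytically on $t$ and $\kappa$. At $\kappa=0$ we have $|s|\le\frac32$ and, on $[0,\tau/2]$,
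$$Z'\ge\varrho-1.2,\qquad Z\ge M+0.7-y\quad\text{wherever }y<1.\tag{6}$$

*Proof.* Call a solution admissible if $0<u_1<\dots<u_M<\tau/2$, $Z'>0$ on $[0,u_M]$, and $Z>M$ on $(u_M,\tau/2]$. By Eq. (5),
$$Z=M+1-y-\int_u^{\tau/2}B-R*s.\tag{7}$$
For an admissible solution $|s|\le\frac12$ on $[0,u_M]$. Beyond $u_M$ we have $s=M+\frac12-Z$, so that $-\frac34-\frac12\sup|s|\le s\le\frac12$. Hence $\sup|s|\le\frac32$, and
$$Z'\ge\varrho-\tfrac12-\tfrac32\cdot\tfrac{2\ln2}\pi\ge\varrho-1.2 .$$

Since $s$ is odd and $R(u-u')\ge R(u+u')$ for $u,u'\in[0,\tau/2]$, we have $R*s\le\frac14$ on this interval. Splitting the integral in Eq. (7) at any $K$ bounds it above by $C/K+Ce^{\pi K}y/L$. For $y<1$ and large $L$ this can be made smaller than $0.05$. This proves Eq. (6).

Conversely, Eq. (6) implies admissibility with a margin. Where $y\ge0.65$ it gives $\varrho\ge1.3$ and $Z'\ge0.1$, and elsewhere it gives $Z\ge M+0.05$. The admissible solutions therefore form a compact set. Admissibility is also an open condition. At $t=0$ this uses that $Z\ge M+1-o(1)$ as $u\to\infty$ and $t\to0$, which follows from Eq. (3).

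The Jacobian of the Bethe equations is $Z'(u_j)\delta_{jk}+a_2(u_j-u_k)$, restricted to odd vectors. It is positive definite. At $\Delta=0$ we have $Z=(2L+2)\theta_1$, and the solution is admissible. It thus continues analytically over all of $I$, and to small $\kappa$.

At $\Delta=\kappa=0$ its Bethe vector is the free-fermion ground state. Hence Eq. (4) is the ground-state energy nearby, and by analyticity along the whole branch. ∎

By Eq. (5), $q$ is bounded, and so is $Z-Y$ together with each of its derivatives. All roots lie where $\varrho\ge1.3$. Wherever $\varrho\ge1.25$ we have $Z'\asymp\varrho$ and $|Z^{(k)}|\le C_kZ'$ for $k\ge1$. Define the measures
$$\nu=\sum_{j=-M}^M\frac{\delta_{u_j}}{Z'(u_j)},\qquad d\omega=d\nu-du .$$
The preceding bounds show that $\nu$ has bounded mass on unit intervals.

### C. The edge polarization

Differentiating the Bethe equations with respect to $\kappa$ gives $c_\lambda\partial_\kappa u_j=\phi(u_j)/Z'(u_j)$, where
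$$\phi+a_2*(\phi\nu)=g.\tag{8}$$
Thus $m_L=1+\int a_1'\phi\,d\nu$. Substituting $a_1'=\rho'+a_2*\rho'$ and using Eq. (8) turns this into $1+\int\rho'g+\int\rho'\phi\,d\omega$.

For $t>0$, Fourier series give
$$1+\int\rho'g=1+8\sum_{k\ge1}\frac{(-1)^kk}{e^{2k\lambda}+1}=P_0^2,$$
by Eq. (1) and Jacobi's four-square identity. For $t\le0$ we have $\rho*g=\tanh(\mu u)/\mu$, so $1+\int\rho'g=0$. In both cases
$$m_L=P_0^2+J[g],\qquad J[f]=\int\rho'\phi_f\,d\omega,\tag{9}$$
where $\phi_f$ solves Eq. (8) with source $f$. Two estimates control this exact formula.

**Lemma 2.** The function $\phi_f-f$ and each of its derivatives are bounded by a constant times $\max_j|f(u_j)|$.

*Proof.* We use a weight in the manner of Combes and Thomas [19]. Fix $u_*$, and let $W(u)=(1+\epsilon\|u-u_*\|)^{-3/4}$ and $\psi=W\phi_f$. Then
$$\psi+a_2*(\psi\nu)=Wf-\int a_2(u-u')\Big[\frac{W(u)}{W(u')}-1\Big]\psi(u')\,d\nu(u').$$
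The operator on the left is at least $1$ on $L^2(\nu)$, since $\hat a_2\ge0$. The bracket is at most $(\epsilon\|u-u'\|)^{3/4}$ in modulus, so by Schur's test the last operator has norm $O(\epsilon^{3/4})$. For a fixed small $\epsilon$ we get
$$\|\psi\|_{L^2(\nu)}\le2\|Wf\|_{L^2(\nu)}\le C\max_j|f(u_j)|.$$
Now apply the Cauchy–Schwarz inequality to $a_2^{(k)}*(\phi_f\nu)$ at $u_*$. ∎

**Lemma 3.** Let $F$ be smooth on $[-\tau/2,\tau/2]$. If $\min\varrho\ge1.3$, assume also that it extends smoothly to the circle and vanishes at $\tau/2$. Then for each $r\ge1$,
$$\Big|\int F\,d\omega\Big|\le C_r\sum_{k=0}^r\int\frac{|F^{(k)}|}{(1+\varrho)^r}\,du.$$

*Proof.* If $\min\varrho\ge1.3$, then $Z$ is a coordinate on the circle, whose integer points are the roots and $\tau/2$. The claim is the Euler–Maclaurin remainder bound for $F/Z'$ as a function of $Z$.

Otherwise, Eq. (7) gives $y\le2$ beyond $u_M$, and hence $\varrho\le1.3+2\pi<8$ there. Split $F$ with a smooth cutoff between $\varrho=8$ and $\varrho=9$. The part with large $\varrho$ is treated as before. For the other part, use $\sup|F|\le\int(|F|+|F'|)$ on unit intervals. ∎

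### D. Temperature derivatives

A dot denotes the derivative at fixed $u$ with respect to $t$ or $\tau$. We may take $t\ne0$, since uniform estimates extend to $t=0$ by continuity.

Let $V=-\dot Z/Z'$, cut off smoothly between $\varrho=1.3$ and $\varrho=1.25$. The root $u_j$ moves with velocity $V(u_j)$, and its weight in $\nu$ has logarithmic derivative $V'(u_j)$. Therefore
$$\Big(\int F\,d\nu\Big)^{\!\cdot}=\int\big[\dot F+(VF)'\big]\,d\nu .\tag{10}$$
The same rule holds for $\omega$ if $F(\pm\tau/2)=0$. It can be applied twice to $F=\rho'\phi$, which has a double zero there. When $\min\varrho\ge1.3$ it preserves the hypotheses of Lemma 3, because $V(u+\tau)=V(u)+\dot\tau$ and $V(\tau/2)=\dot\tau/2$.

Differentiating Eqs. (5) and (8), and using that $Y(\tau/2)$ is constant, gives
$$\dot Z+a_2*(\dot Z\nu)=\dot Y+a_2*\dot Y+\dot b-\int\dot\theta_2(u-u')\,dq(u'),\tag{11}$$
$$\dot\phi+a_2*(\dot\phi\nu)=\dot g-\int\Big\{\dot a_2(u-u')\phi(u')+\partial_{u'}\big[a_2(u-u')V(u')\phi(u')\big]\Big\}d\nu(u').\tag{12}$$
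Lemma 2 applies to both.

### E. Monotonicity in the width

**Lemma 4.** For $\beta>\beta_c$ we have $m_{L+2}\le m_L$.

*Proof.* We use the equivalence with the Ashkin–Teller chain [14,20]. On the subspace $\prod_j\sigma_j^z=(-1)^M$, define for $1\le k\le M$
$$\mathsf X_k=\sigma^x_{2k-1}\sigma^x_{2k},\qquad\mathsf Z_k=\prod_{i=k}^M\sigma^y_{2i}\sigma^y_{2i+1}.$$
Define $\mathsf X'_k,\mathsf Z'_k$ by exchanging $x$ and $y$. These are $2M$ independent Pauli pairs, and $\sigma_1^z=\mathsf Z_1\mathsf Z_1'$. With $\mathsf Z_{M+1}=\mathsf Z'_{M+1}=1$,
$$-H=\sum_{k=1}^M\Big[\mathsf X_k+\mathsf X_k'+\mathsf Z_k\mathsf Z_{k+1}+\mathsf Z'_k\mathsf Z'_{k+1}+|\Delta|\big(\mathsf X_k\mathsf X'_k+\mathsf Z_k\mathsf Z_{k+1}\mathsf Z'_k\mathsf Z'_{k+1}\big)\Big].$$
The ground state is unique and positive in the $\mathsf Z,\mathsf Z'$ basis. It overlaps with the all-plus state, which has $M$ down spins, so it lies in our sector.

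Trotter's formula with step $\epsilon$ yields a classical Ising system. Its two-spin and four-spin couplings in the time direction are $-\frac14\ln(|\Delta|\epsilon)$ and $\frac14\ln(|\Delta|/\epsilon)$, up to $o(1)$. All couplings are thus ferromagnetic for small $\epsilon$. By the second Griffiths inequality [21], fixing the spins of column $M$ to $+1$ cannot decrease $\langle\mathsf Z_1\mathsf Z_1'\rangle$. Doing so produces the system with $M-1$ columns. ∎

## IV. Analysis

The natural scaling variable is
$$z=Le^{-\pi\tau/2}=Le^{-\pi^2/2\lambda},$$
with $z=0$ for $t\le0$. Near the transition it is proportional to the ratio of $L$ to the correlation length. We treat three ranges of $z$ and then read off the characteristics of the peak. For $t>0$, Eq. (1) gives
$$P_0^2=\frac{4\tau^2z}L\big[1+O(e^{-\pi\tau})\big],\qquad D_\infty:=\beta^2\partial_\beta\ln P_0=\frac{\beta_c^2}\pi\Big(\tau^3-\frac4\pi\tau^2\Big)+O(\tau).\tag{13}$$

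### A. Wide strips

Let $z\ge z_0$ for a fixed $z_0>0$, on which constants may now depend. Here the dot is $\partial_\tau$.

The kernels are sums over images, for example
$$a_n(u)=\frac n{2\pi}\sum_k\frac1{(u-k\tau)^2+n^2/4}.$$
Termwise differentiation shows that the first two $\tau$-derivatives of $a_2$ are $O((1+\|u\|)^{-2})$ for $|u|\le\tau$. Those of $\theta_2$, $b$ and $g/\tau^2$ are bounded, as is $g/\tau^2$ itself. Those of $\rho$ are $O(\rho)$, and those of $Y$ are $O(z)$. These bounds also hold for all $u$-derivatives.

Since $q$ is bounded, the last term of Eq. (11) is $O(1)$ after integration by parts. Lemma 2 now gives in turn $\phi=O(\tau^2)$, $\dot Z=O(z)$, $V=O(1)$ and $\dot\phi=O(\tau^2)$, again with all $u$-derivatives. By Eq. (10) and Lemma 3, both $J[g]$ and its derivative are $O(\tau^2z^{-r}/L)$ for every $r$. The ratio $\Phi_L=m_L/P_0^2$ therefore obeys
$$|\Phi_L-1|+|\partial_\tau\Phi_L|\le C_rz^{-r}.\tag{14}$$
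In particular $m_L\to P_0^2$ at fixed $\beta>\beta_c$, so $\Phi_L\ge1$ by Lemma 4. Since $d\tau/d\beta=O(\tau^3)$,
$$D_L=D_\infty+O(\tau^3z^{-r}).\tag{15}$$

If $z$ is also bounded above, we differentiate Eqs. (11) and (12) once more using Eq. (10). Now $\dot Z$, $\int|\dot\varrho|$ and $\varrho(\tau/2)$ are bounded. The same steps give $\ddot Z=O(1)$, $\dot V=O(1)$ and $\ddot\phi=O(\tau^2)$, so that
$$\partial_\tau^2\Phi_L=O(1).\tag{16}$$

### B. Crossover

We next show that $\Phi_L$ has a limit depending only on $z$, when $L\to\infty$ and $z$ converges in $(0,\infty)$.

Consider the odd function $X(v)=Z(\tau/2+v)-M-1$. As $Z-Y$ has bounded derivatives, $X$ converges smoothly on compact sets along subsequences. By Eq. (6), at each point either $|X|\le0.95$ or $X'\ge0.1$. Hence the roots converge too, and Eq. (5) becomes
$$X=\frac{4z}\pi\sinh\pi v+\int_0^v(R_0-\rho_0)-R_0*s.\tag{17}$$
Here $s$ is odd, and $s+X=\frac12+\max(0,\lfloor X\rfloor)$ for $v>0$.

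This limit is unique. The sawtooth $s$ has a primitive of size $O(e^{-\pi|v|})$, so $R_0*s=O(v^{-2})$. The difference $\tilde X$ of two limits is thus $O(v^{-2})$, and their $j$th roots differ by $O(1/(j\ln^2j))$. The corresponding difference $\tilde s$ is then bounded and integrable, and $\tilde X=-R_0*\tilde s$. Since $s+X$ is nondecreasing in $X$, we have $\tilde s\tilde X\ge-\tilde X^2$. Together with $0<\hat R_0\le\frac12$, this gives
$$\int\tilde s\,(R_0*\tilde s)\le\int(R_0*\tilde s)^2\le\frac12\int\tilde s\,(R_0*\tilde s),$$
so $\tilde X=0$.

It follows that $\nu$ converges locally in the variable $v$. Any subsequential limit of $\lambda^2\phi$ is a bounded solution of the limit of Eq. (8), with source $-2v/(v^2+\frac14)$. The proof of Lemma 2 shows that this solution is unique. By Lemma 3, the region $|v|>K$ contributes $O(e^{-\pi K})$ to $J[g]/P_0^2$. Hence $\Phi_L\to\Phi(z)\ge1$.

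By Eq. (16) the first derivatives also converge, locally uniformly in $z$. At fixed temperature $z$ increases with $L$, so Lemma 4 implies $\Phi'\le0$. We conclude that, locally uniformly,
$$\frac{D_L}{A_h\ell^3}\to1+\frac{z\,\Phi'(z)}{\Phi(z)}\le1.\tag{18}$$

### C. Narrow strips

Finally let $z$ be small or zero, and let the dot be $\partial_t$. Put
$$\Lambda=\frac\ell\pi,\qquad d=\frac\tau2-\Lambda=-\frac{\ln z}\pi,\qquad\delta=\min(d,\Lambda).$$
Now $\varrho\asymp e^{\pi(\Lambda-|u|)}$ and $u_M=\Lambda+O(1)$. In this subsection $o(1)$ refers to $\delta\to\infty$, uniformly in all else. We write $F\lesssim A$ if $F/A$ and each of its $u$-derivatives are bounded by fixed polynomials in $Q(u)=1+\max(0,|u|-\Lambda)$.

The next lemma shows that only the value of the source at the outermost root matters. Its use of the symmetry of the kernel is modelled on the dilogarithm trick [16].

**Lemma 5.** Let $f\lesssim1$ be odd, with $f',f''=O(1/\delta)$ for $|u-\Lambda|\le\delta/2$. Then
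$$J[f]=\frac\pi{2L}\big[f(\Lambda)+o(1)\big].$$

*Proof.* Let $\zeta$ be a fixed smooth bump function of $(u-\Lambda)/\delta$. We take it equal to $1$ for $|u-\Lambda|\le\delta/4$ and to $0$ for $|u-\Lambda|\ge\delta/2$. On its support $\rho'=-\pi\rho\,[1+O(e^{-\pi\delta})]$, and likewise for derivatives. Since $\rho'\phi_f$ is even, Lemmas 2 and 3 give
$$(2L+1)J[f]=-2\pi\int\zeta\phi_f\,\varrho\,d\omega+o(1).\tag{19}$$

Differentiating the first form of Eq. (5) shows that $\varrho\,d\omega=dq+(a_2*dq-b')\,d\nu$. The term with $b'$ contributes $O(1/\delta)$, because $b'=O(\delta^{-2})$ on the support of $\zeta$. By the symmetry of $a_2$ and Eq. (8), the rest of the integral equals $\int F\,dq$, where
$$F=\zeta\phi_f+a_2*(\zeta\phi_f\nu)=\zeta f+\int a_2(u-u')\,[\zeta(u')-\zeta(u)]\,\phi_f(u')\,d\nu(u').$$
The functions $F-\zeta f$ and $F'$ are uniformly $o(1)$. Moreover $\int(|F'|+|F''|)=O(1)$. This follows from $\int|\zeta(u'+v)-\zeta(u')|\,d\nu(u')\le C\|v\|$ and the bounded first moments of $|a_2'|$ and $|a_2''|$.

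Compare $q$ with $q_0=\frac14\operatorname{sgn}(u)\operatorname{sgn}(\Lambda-|u|)$, which has the same values at $\pm\tau/2$. We have
$$\int F\,dq=-\tfrac12f(\Lambda)+o(1)-\int F'\,(q-q_0)\,du .$$
To bound the last integral, fix a large $K$ and consider three regions.

- Points within distance $K$ of $0$ or $\pm\Lambda$ contribute $o(1)$.
- For $|u|>\Lambda+K$ we have $|q-q_0|=y(|u|)=O(e^{-\pi K})$.
- For $K<|u|<\Lambda-K$ we use $q=s+\int_0^uB-R*s$. On $[-u_M,u_M]$ the function $s$ is a sawtooth in $Z$ with mean zero, so it has a primitive of size $O(1/\varrho)$. Its contribution is thus $O(e^{-\pi K})$. The same fact and the decay of the kernels give $R*s=O(1/K)$ and $\int_0^uB=q_0+O(1/K)$.

Letting first $\delta$ and then $K$ tend to infinity gives $\int F\,dq=-\frac12f(\Lambda)+o(1)$. Insert this in Eq. (19). ∎

To apply the lemma, set $G=g(\Lambda)$ and $\Gamma=\Lambda^3/\delta$. The kernel bounds that follow also hold for higher $u$-derivatives.

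For $t>0$ let $\gamma(u)=\tau/(1+\tau-|u|)$. The image sums, the formula for $g$, and $|\dot\tau|=\tau^3/2\pi^2$ give
$$\dot a_2=O(\gamma(u)^3),\qquad\dot b'=O(\gamma(2u)^3),\qquad\dot\rho=O\big(\tau^3e^{-\pi(\tau-|u|)}\big),$$
$$g'=O(\gamma(2u)^2),\qquad\dot g'=O\big((1+u^2)\gamma(2u)^3\big),\qquad G\asymp\Lambda^2/\delta.$$
Here $\gamma(2u)\le CQ\Lambda/\delta$, and $\int_0^\Lambda\gamma(2u)^k\,du\asymp\Lambda^k/\delta^{k-1}$ for $k=2,3$.

For $t<0$ we have $\delta=\Lambda$ and $\dot\rho=0$, while $\dot a_2$ and $\dot b'$ are bounded. Furthermore
$$g'=O(e^{-2\mu|u|}),\qquad\dot g'=O\big((1+u^2)e^{-2\mu|u|}\big),\qquad G\asymp\min(\Lambda,1/\mu).$$

In both cases, integrating these bounds shows that $g/G$ and $\dot g/(G\Gamma)$ satisfy the hypotheses of Lemma 5. It also shows that the right-hand side of Eq. (11) is $\lesssim\Gamma/\delta$. For its last term, integrate by parts on $[-u_M,u_M]$, and use the exponential decay of $dq=-\varrho\,du$ outside.

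Lemma 2 then gives $V\lesssim\Gamma/\delta$, and Eq. (12) gives $\dot\phi-\phi_{\dot g}\lesssim G\Gamma/\delta$. By Eq. (10) and Lemma 3,
$$\partial_tJ[g]=J[\dot g]+O\big(G\Gamma/(\delta L)\big).$$
Because of the factor $z=e^{-\pi d}$ in Eq. (13), we also have $P_0^2=o(G/L)$ and $\partial_tP_0^2=o(G\Gamma/L)$. Equation (9) and Lemma 5 now yield
$$m_L=\frac{\pi\,g(\Lambda)}{2L}\,[1+o(1)],\qquad\partial_t\ln m_L=\partial_t\ln g(\Lambda)+o(\Gamma)=O(\ell^3/\delta).\tag{20}$$
At $\beta_c$ this gives $m_L\sim\ln L/L$. The logarithm agrees with the boundary anomalous dimension predicted by Affleck and Qin [22].

At fixed $x<1$ we have $\Gamma\asymp\ell^2$ and $4t\Lambda^2\to\pi^2x$. We may replace $g(\Lambda)$ by $2\tan(\lambda\Lambda)/\lambda$, and so
$$D_L=\frac{2\beta_c^2}t\Big(\frac{2\lambda\Lambda}{\sin2\lambda\Lambda}-1\Big)+o(\ell^2).$$
This is the second case of part (b). At fixed $x>1$, $z$ grows as a power of $L$, and the first case follows from Eqs. (13) and (15).

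### D. Peak position $\beta_{\max}$

By Eq. (20) we can fix $z_0$ so small that $D_L\le\frac12A_h\ell^3$ for $z\le z_0$ and large $L$.

Fix $\epsilon>0$, and let $\tau_\epsilon$ correspond to $z=\ell^\epsilon$. For $\tau\le\tau_\epsilon$, Eq. (15) with $r\ge3/\epsilon$ gives $D_L=D_\infty+O(1)$. By Eq. (13) the value at $\tau_\epsilon$ is asymptotic to $A_h\ell^3$. It exceeds all values with $\tau\le\tau_\epsilon-1$ by at least a constant times $\ell^2$.

The maximum thus lies in the range $z_0\le z\le e^{\pi/2}\ell^\epsilon$. As $\epsilon$ is arbitrary, $\pi^2/2\lambda=\ell+o(\ln\ell)$ there. Together with $\beta-\beta_c=\lambda^2/8+O(\lambda^4)$, this gives the position stated in part (a).

### E. Peak height $h_{\max}$

We have just seen that $h_{\max}\ge[1-o(1)]A_h\ell^3$. For the upper bound, fix a large $K$. For $z_0\le z\le K$, Eq. (18) gives $D_L\le[1+o(1)]A_h\ell^3$. For $z\ge K$, Eq. (15) gives $D_L\le[1+C/K+o(1)]A_h\ell^3$. Letting $K\to\infty$ shows that $h_{\max}\sim A_h\ell^3$.

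### F. Peak width $w$

By Eqs. (13) and (15), $D_L/h_{\max}=x^{-3/2}+o(1)$ uniformly on the part of $I$ with $x\ge1.01$. The last crossing of the level $0.95$ therefore has $x\to0.95^{-2/3}$, whereas the peak has $x\to1$. This completes the proof of part (a).

## V. Comparison of observables

Table I sets the asymptotic laws beside the fitting forms used previously.

| | Fits on the torus [5] | Proved on the strip |
|---|---|---|
| $\beta_{\max}-\beta_c$ | $\ln^{-2}L$, free amplitude | $(\pi^4/32)\ln^{-2}L$ |
| $h_{\max}$ | inverse linear in $\ln^{-2}L$ | $(8\ln^22/\pi^4)\ln^3L$ |
| $w$ | no form available | $(0.95^{-2/3}-1)(\pi^4/32)\ln^{-2}L$ |
| $D_L/h_{\max}$ | numerical collapse | $x^{-3/2}$ for $x>1$, and $0$ for $x<1$ |

*Table I. Leading behaviour of the logarithmic derivative at large $L$.*

### A. Logarithmic derivative

The rescaled peak is one-sided, with a jump at $x=1$. At the critical point itself $D_L\sim(4\beta_c^2/3\pi^2)\ln^2L$, which is a vanishing fraction of the peak height.

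The delta-like limit anticipated in Ref. [5] holds after normalization. By Eqs. (14) and (20), $\ln P_L/\ell$ converges boundedly to $-\frac12$ for $\beta<\beta_c$ and to $0$ for $\beta>\beta_c$. Hence $2D_L/(\beta^2\ln L)$ tends, as a distribution, to the Dirac delta at $\beta_c$.

The inverse height scales as $(\ln^{-2}L)^{3/2}$. A straight line fitted to this convex function has a negative intercept. If the same power holds on the torus, it accounts for the sign of the intercept $-0.0095(16)$ reported in Ref. [5].

The width also measures the shift of the peak. By part (a),
$$\beta_{\max}-\frac w{0.95^{-2/3}-1}=\beta_c+o(\ln^{-2}L).$$
This removes the leading finite-size error using a single system size and no fitted parameter.

### B. Ordinary derivative

For $z\le z_0$, Eq. (20) gives $P_L=O(\ell L^{-1/2})$ and $\partial_\beta\ln P_L=O(\ell^3)$. In that range $\partial_\beta P_0=O(\ell^4L^{-1/2})$ by Eq. (13). For $z\ge z_0$, Eq. (14) gives
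$$\partial_\beta(P_L-P_0)=O(\tau^3P_0/z)=O(\ell^4L^{-1/2}).$$
This proves part (c).

The peak of $\beta^2\partial_\beta P_L$ therefore tends to that of the infinite system, which lies near $\beta=0.7394$ [5], provided $I$ contains this point. Its height converges as a power of $L$, up to logarithms, so a linear extrapolation in $\ln^{-2}L$ has the wrong form.

## VI. Conclusion

For the *F*-model on a strip we have proved that the peak of the logarithmic derivative of the order parameter converges to the critical point. We have found its position, height, width and shape, with exact amplitudes. The peak forms where the strip width reaches the correlation length on a logarithmic scale. A correlation inequality prevents it from overshooting the infinite-system curve there at leading order, and this fixes the amplitude of the height.

The three amplitudes in part (a) depend only on the singularity of $P_0$. We therefore expect them to hold also for the bulk polarization on the torus, provided its crossover function is monotone. We have not proved this. The next term in the peak position also remains open, including whether it has the form $\ln^{-3}L$ assumed in the fits of Refs. [3,5].
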